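\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\by}{\mathbf y}
\newcommand{\bB}{\mathbf B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\title{A sharp convergence criterion for the Taylor expansion of differential equations driven by rough paths and fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a differential equation with analytic vector fields, driven by a geometric $p$-rough path. We show that the expansion of the solution in iterated integrals converges at all times as soon as its coefficients satisfy $\max_{|I|=k}\|P_I\|^{1/k}=o(k)$, whatever the value of $p$. For coefficients of size $M^k(k!)^\gamma$, this replaces the known condition $\gamma<1/p$ by $\gamma<1$. The remainder of order $N$ is then $O((N!)^{-\kappa})$ for every $\kappa<(1-\gamma)/p$, and the number $(1-\gamma)/p$ cannot be increased. For a fractional Brownian motion with Hurst parameter $H>1/4$, the condition $o(k)$ is necessary and sufficient for almost sure convergence at all times, while the critical value of $\gamma$ for convergence in $L^2$ is $\min\left(\frac12,\frac{2H}{2H+1}\right)$.
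\end{abstract}

\tableofcontents

\section{Introduction}

The present work has a deterministic part and a probabilistic part. The first one deals with the equation
\begin{equation}\label{de}
\begin{cases}
dX_t=\displaystyle\sum_{i=0}^d V_i(X_t)\,d\by^i_t\\
X_0=x_0,
\end{cases}
\end{equation}
where the vector fields are analytic on an open set $\Omega\subset\R^n$ containing $x_0$, and $\by$ is a weakly geometric $p$-rough path, $p\ge1$. Any H\"older path with exponent $1/p>1/2$ is an example. The Taylor expansion of the solution is the series $x_0+\sum_{k\ge1}g_k(t)$, with
\[
g_k(t)=\sum_{I=(i_1,\dots,i_k)}P_I\int_{\triangle^k[0,t]}d\by^I,\qquad P_I=(V_{i_1}\cdots V_{i_k}\pi)(x_0),\qquad \pi(x)=x .
\]
It always converges for small times. We ask when it converges for all times, and how fast.

Following the work of Ben Arous \cite{BA} on Brownian motion, Baudoin and Zhang \cite{BZ} studied this question under a condition equivalent to
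\begin{equation}\label{growth}
\|P_I\|\le M^{|I|}(|I|!)^\gamma .
\end{equation}
For $1/p$-H\"older paths with $p<2$, their main criterion is $\gamma<2/p-1$. Feng and Zhang \cite{FZ} extended it to rough paths and to $\gamma<1/p$, with a remainder of order $C^N(N!)^{-(1/p-\gamma)}$. To our knowledge this is the best earlier result. For paths of bounded variation, the whole range $\gamma<1$ and some series with $\gamma=1$ are known to be admissible from the theory of Fliess operators, see \cite{WGD}.

The estimates of \cite{BZ,FZ} multiply a bound on the coefficients by a bound on the iterated integrals. Since the latter is in general no better than $C^k(k!)^{-1/p}$, this method cannot go past $\gamma=1/p$. We show that analyticity forces large cancellations between words of the same length. Our main estimate, Theorem \ref{main}, reads after a normalization
\begin{equation}\label{intro}
\|g_k(t)\|\le \big(C\|\by\|_{p,[0,t]}\big)^k\Big(\max_{|I|=k}\frac{\|P_I\|}{k!}\Big)^{\theta},\qquad 0<\theta<\frac1p ,
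\end{equation}
with $C$ depending only on $p,\theta,d$. Hence the condition
\begin{equation}\label{crit}
\lim_{k\to\infty}\frac1k\max_{|I|=k}\|P_I\|^{1/k}=0,
\end{equation}
in which $p$ does not appear, gives convergence at all times along every rough path. The sum equals $X_t$ for as long as the solution stays in $\Omega$. Under \eqref{growth} with any $\gamma<1$, the remainder is $O((N!)^{-\kappa})$ for all $\kappa<(1-\gamma)/p$. When $p>1$ and $\gamma>0$, this improves the rate of \cite{FZ} in its own range as well. Two examples show that no $\kappa>(1-\gamma)/p$ is possible, and that \eqref{intro} is false for $\theta=1/p<1$.

In the second part, the driving signal is $(t,B_t)$, where $B$ is a fractional Brownian motion with Hurst parameter $H>1/4$. We prove that \eqref{crit} is necessary as well as sufficient for almost sure convergence at all times. We then turn to moments. For $H>1/2$, convergence in $L^2$ and almost surely is proved in \cite{BZ} when $\gamma<1/2$. For Brownian motion and arbitrary coefficients, see also \cite{ABPR}, where the threshold is again $1/2$ (the time letter being counted twice). We show that the critical exponent for $L^2$ convergence is $\min(\frac12,\frac{2H}{2H+1})$ for every $H>1/4$.

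The proof of \eqref{intro} is a complex interpolation in the spirit of Riesz and Thorin. We place the signature of $\by$ in a family depending on a complex parameter. On one circle the family behaves like a path of bounded length, and on another it is very rough but of bounded amplitude. The construction relies on the geodesic approximations of Friz and Victoir \cite{FV}, and the stability argument follows the comparison method of Davie \cite{Dav}. The use of complex equations comes from \cite{BA,BZ}. The way Borell's inequality is combined with translations of rough paths comes from \cite{CLL}. Finally, \eqref{intro} should be compared with a theorem of Boedihardjo \cite{Boe}, according to which the integral indexed by a single tree decays like the power $1/p$ of its bound for smooth paths. That theorem does not take into account the cancellations between trees that may be responsible for \eqref{growth}, and we do not use it.

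\section{Taylor expansion for differential equations driven by rough paths}

This section contains the deterministic results, in the following order.
\begin{enumerate}
\item Section 2.1 lists what we need from rough path theory.
\item Section 2.2 fixes the assumptions and gives elementary facts on the expansion.
\item Section 2.3 proves the main estimate, the criterion and the error bound.
\item Section 2.4 shows that the exponents are optimal.
\end{enumerate}

\subsection{Preliminaries: rough paths}

Let $e_0,\dots,e_d$ be the canonical basis of $\C^{d+1}$. We write $|\cdot|$ for the $\ell^1$ norm on $\C^{d+1}$ and on its tensor powers, and $\|\cdot\|$ for the supremum norm on $\C^n$. A tensor series $\Sigma$ has coefficients $\Sigma^I$ and homogeneous components $\Sigma^k$, and $\delta_z\Sigma=\sum_k z^k\Sigma^k$.

By a \emph{curve} we mean a Lipschitz path $h$ in $\C^{d+1}$. Its length is $\ell(h)$, its time reversal is $\overleftarrow h$, and concatenation is written as a product. The signature $S(h)$ is the series of iterated integrals of $h$. It satisfies
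\[
S(h_1h_2)=S(h_1)S(h_2),\quad S(\overleftarrow h)=S(h)^{-1},\quad S(zh)=\delta_zS(h),\quad |S^k(h)|\le \ell(h)^k/k! .
\]
Each $S^k$ is continuous for uniform convergence on sets of curves with a common Lipschitz constant.

A \emph{$p$-rough path} will mean a weakly geometric one, that is, a continuous path $\by$ in the free nilpotent group $G^{\lfloor p\rfloor}(\R^{d+1})$ whose $p$-variation $\|\by\|_{p,J}$ for the Carnot--Carath\'eodory distance is finite on every compact interval $J$. Real curves are identified with their lifts. We use the following standard results, see \cite{Ly} and \cite[Chapters 5 and 7--10]{FV}.

\begin{itemize}
\item[(R1)] The map $J\mapsto\|\by\|_{p,J}^p$ is a control: it is continuous, superadditive and zero on points. Given a control, any interval $J$ can be cut into a left part $J^-$ and a right part $J^+$, each carrying at most half of the control of $J$.
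\item[(R2)] The increments of $\by$ extend to series $S_J=S(\by)_J$ such that $S_J=S_{J^-}S_{J^+}$ and $|S_J^k|\le (C_{p,d}\|\by\|_{p,J})^k(k!)^{-1/p}$.
\item[(R3)] Every $g\in G^m(\R^{d+1})$ is the signature up to level $m$ of a piecewise linear real curve. It is also that of a real curve of length at most $C_{m,d}\max_{1\le i\le m}|g^i|^{1/i}$.
\item[(R4)] If $p<p'<\lfloor p\rfloor+1$, then $\by$ is a limit of piecewise linear paths in $p'$-variation. The iterated integrals then converge uniformly, and so do the solutions of equations with smooth compactly supported vector fields.
\item[(R5)] If $1\le q\le p$ and $1/p+1/q>1$, the addition of paths extends to a translation $(\by,h)\mapsto T_h\by$, which is jointly continuous for the $p$- and $q$-variation topologies. Moreover $\|T_h\by\|_{p,J}\le C_{p,q,d}(\|\by\|_{p,J}+\|h\|_{q,J})$.
\end{itemize}

A \emph{dyadic system} on $[0,t]$ is a sequence of partitions $\cD_0=\{[0,t]\},\cD_1,\dots$, where $\cD_{j+1}$ is obtained by cutting each $J\in\cD_j$ into two intervals $J^-,J^+$, not necessarily of equal length.

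\subsection{Taylor expansion of the solution}

Our only standing assumption is that the $V_i$'s are real analytic on an open set $\Omega\ni x_0$. By localization, \eqref{de} has a unique maximal solution in $\Omega$, defined on an interval $[0,\tau)$. If $\tau<\infty$, the solution leaves every compact subset of $\Omega$. In the setting of \cite{BZ,FZ}, where the fields are smooth on $\R^n$ and analytic on a part of it, $\tau$ is the exit time from that part.

Fix $r,L>0$ such that the $V_i$'s extend holomorphically to the polydisc $\{x\in\C^n:\|x-x_0\|<r\}$, whose real points lie in $\Omega$, and satisfy $\|V_i\|\le rL$ there.

\begin{definition}
For $k\ge1$ and a tensor series $\Sigma$, we set
\[
G_k(\Sigma)=\sum_{|I|=k}P_I\Sigma^I,\qquad a_k=\frac{1}{rL^kk!}\max_{|I|=k}\|P_I\| .
\]
Thus $g_k(t)=G_k(S_{[0,t]})$. For a curve $h$ we write $G_k(h)=G_k(S(h))$.
\end{definition}

Condition \eqref{crit} means that $a_k^{1/k}\to0$. Replacing $X$ by $(X-x_0)/r$, $V_i$ by $V_i(x_0+r\,\cdot)/(rL)$ and $\by$ by $\delta_L\by$ leaves $a_k$ unchanged. We may therefore reduce to the \emph{normalized case} $x_0=0$, $r=L=1$, in which
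\begin{equation}\label{trivial}
\|G_k(\Sigma)\|\le k!\,a_k|\Sigma^k| .
\end{equation}
In that case, $x\cdot h$ denotes the end point of the solution of the complex equation started at $x$ and driven by the curve $h$. We say that it is defined if this solution stays in the open unit polydisc.

\begin{lemma}\label{basic}
In the normalized case, the following holds.
\begin{enumerate}
\item[(a)] If $\|x\|+\ell(h)<1$, then $x\cdot h$ is defined and $\|x\cdot h-x\|\le\ell(h)$. If $\|x\|,\|x'\|\le\frac12$ and $\ell(h)\le\frac18$, then $\|x\cdot h-x'\cdot h\|\le2\|x-x'\|$.
\item[(b)] If $\|x\|\le\frac12$, $\ell(h)<\frac12$ and $S^i(h)=0$ for $1\le i\le m$, then $\|x\cdot h-x\|\le\frac12(2\ell(h))^{m+1}$.
\item[(c)] If $0\cdot(zh)$ is defined for all $|z|<1$, then $\|G_k(h)\|\le1$ for all $k$.
\item[(d)] We have $\max_{|I|=k}\|P_I\|\le k^k\sup_{\ell(h)\le1}\|G_k(h)\|$. In particular $a_k\le e^k$.
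\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\|V_i\|\le1$, from Cauchy's bound $\|DV_i\|\le4$ on $\{\|x\|\le3/4\}$, and from Gronwall's lemma.

The map $z\mapsto x\cdot(zh)$ is holomorphic where it is defined. By repeated use of the chain rule, its $k$-th Taylor coefficient at $0$ is $\sum_{|I|=k}(V_{i_1}\cdots V_{i_k}\pi)(x)S^I(h)$. So (c) is Cauchy's inequality, and (b) is the Schwarz lemma on the disc $|z|<1/(2\ell(h))$.

For (d), let $h$ consist of the segments $z_1e_{i_1},\dots,z_ke_{i_k}$. Then $S(h)=\exp(z_1e_{i_1})\cdots\exp(z_ke_{i_k})$, so $P_I$ is the coefficient of $z_1\cdots z_k$ in $G_k(h)$. Apply Cauchy's inequality on $|z_1|=\dots=|z_k|=1/k$. The bound on $a_k$ then follows from (a) and (c).
\end{proof}

The first inequality of (d) does not use the normalization.

\subsection{Convergence of the Taylor expansion}

\subsubsection{A general result}

We begin with a class of curves that may be arbitrarily long, but along which the solution remains close to its starting point.

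\begin{lemma}\label{tree}
Consider the normalized case. Let $\sigma>0$, let $m\ge1$ be an integer with $(m+1)\sigma\ge3$, and put $\varepsilon_j=\frac1{72}(1-2^{-\sigma})2^{-j\sigma}$. Let $\cD_0,\dots,\cD_N$ be a dyadic system on $[0,t]$. Suppose that each $J\in\cD_j$ is given two curves $u_J,v_J$ of length at most $\varepsilon_j$, and that for $j<N$,
\[
S^i(u_{J^-}u_{J^+}\overleftarrow{v_J})=0,\qquad 1\le i\le m .
\]
Define $W_J=u_J$ for $J\in\cD_N$, and $W_J=W_{J^-}W_{J^+}\overleftarrow{v_J}\,u_J$ otherwise. Then $\|G_k(W_{[0,t]})\|\le1$ for all $k$.
\end{lemma}

\begin{proof}
Put $\Delta_j=2(6\varepsilon_j)^{m+1}$ and $r_j=2\sum_{i<j}\varepsilon_i$. Since $\sum_j\varepsilon_j=1/72$, we have
\[
\Delta_j\le\varepsilon_j,\qquad \Delta_{j+1}\le\Delta_j/8,\qquad r_j\le1/36 .
\]
We show by downward induction on $j$ that, for $J\in\cD_j$ and $\|x\|\le r_j$, the point $x\cdot W_J$ is defined and
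\[
\|x\cdot W_J-x\cdot u_J\|\le\Delta_j .
\]
There is nothing to prove for $j=N$. Let $j<N$. By the induction hypothesis, $x_1=x\cdot W_{J^-}$ is defined and $\|x_1-x\|\le\varepsilon_{j+1}+\Delta_{j+1}\le2\varepsilon_j$. Hence $\|x_1\|\le r_{j+1}$, so $x_2=x_1\cdot W_{J^+}$ is defined and $\|x_2-x_1\|\le2\varepsilon_j$. Let $c=\overleftarrow{v_J}u_J$. All the points below have norm less than $1/2$ and all the curves have length less than $1/8$. Thus $x\cdot W_J=x_2\cdot c$ is defined. The induction hypothesis and Lemma \ref{basic}(a) give
\[
\|x_2\cdot c-x_1\cdot(u_{J^+}c)\|\le2\Delta_{j+1},\qquad
\|x_1\cdot(u_{J^+}c)-x\cdot(u_{J^-}u_{J^+}c)\|\le2\Delta_{j+1}.
\]
By Lemma \ref{basic}(a) and (b),
\[
\|x\cdot(u_{J^-}u_{J^+}c)-x\cdot u_J\|\le2\|x\cdot(u_{J^-}u_{J^+}\overleftarrow{v_J})-x\|\le(6\varepsilon_j)^{m+1}=\Delta_j/2 .
\]
The three errors add up to at most $\Delta_j$, which completes the induction.

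The hypotheses remain true when all the curves are multiplied by the same $z$ with $|z|<1$. So $0\cdot(zW_{[0,t]})$ is defined, and Lemma \ref{basic}(c) applies.
\end{proof}

The next proposition is the central step. It involves an exponent $\beta$ which is allowed to differ from $1/p$. This will be useful in Section 3.2.

\begin{proposition}\label{key}
Let $p\ge1$ and $0<\theta<\beta\le1$. There is a constant $C=C(p,\theta,\beta,d)$ with the following property. Let $\by$ be a $p$-rough path, $A>0$, $k\ge1$ and $\nu=\lfloor\log_2k\rfloor$. Assume that for some dyadic system on $[0,t]$,
\begin{equation}\label{dyadic}
\|\by\|_{p,J}\le A2^{-j\beta},\qquad J\in\cD_j,\quad 0\le j\le\nu .
\end{equation}
Then $\|g_k(t)\|\le r(CLA)^ka_k^\theta$.
\end{proposition}

\begin{proof}
We work in the normalized case, and $C$ denotes constants depending only on $p,\theta,\beta,d$. Choose $0<\sigma<\min(\beta,1/p)$ so small that the number $\alpha$ defined by
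\[
\beta=\theta\alpha+(1-\theta)\sigma
\]
is larger than $1$. Fix an integer $m\ge1$ with $(m+1)\sigma\ge3$. The radii $R_-=2^{\beta-\alpha}$ and $R_+=2^{\beta-\sigma}$ satisfy
\[
R_-<1<R_+<2,\qquad R_-^\theta R_+^{1-\theta}=1 .
\]
Continue the dyadic system beyond level $\nu$ by means of (R1). By (R2) and (R3), for each $J\in\cD_j$ there is a real curve $h_J$ whose signature agrees with $S_J$ up to level $m$, and such that
\begin{equation}\label{length}
\ell(h_J)\le C\|\by\|_{p,J}\le CA\,2^{-(j\wedge\nu)\beta-(j-\nu)_+/p}.
\end{equation}

\emph{Step 1: a polynomial.} For $w\in\C$, define tensor series by $\Sigma_J(w)=\delta_{w^\nu}S_J$ if $J\in\cD_\nu$, and
\[
\Sigma_J(w)=\Sigma_{J^-}(w)\,\Sigma_{J^+}(w)\,S(w^{j+1}h_J)^{-1}S(w^jh_J),\qquad J\in\cD_j,\quad j<\nu .
\]
Then $\Phi(w)=G_k(\Sigma_{[0,t]}(w))$ is a polynomial in $w$. At $w=1$ the last two factors cancel, so $\Sigma_J(1)=S_J$ and $\Phi(1)=g_k(t)$.

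\emph{Step 2: the circle $|w|=R_-$.} The norm $\mathcal N(\Sigma)=\sum_{i\ge0}(k/A)^i|\Sigma^i|$ is submultiplicative, and $\mathcal N(S(h))\le e^{k\ell(h)/A}$ for every curve $h$. The series $\Sigma_{[0,t]}(w)$ is a product of factors of two kinds. Those of the first kind are signatures of curves. By \eqref{length} and since $\alpha>1$, the total length of these curves is at most
\[
CA\sum_{j<\nu}2^j2^{-j\alpha}\le CA .
\]
The others are the $2^\nu\le k$ series $\delta_{w^\nu}S_J$, $J\in\cD_\nu$. For these, $(k/A)R_-^\nu\|\by\|_{p,J}\le k2^{-\nu\alpha}\le2$, so (R2) gives $\mathcal N(\delta_{w^\nu}S_J)\le C$. It follows that $\mathcal N(\Sigma_{[0,t]}(w))\le C^k$, and so $|\Sigma^k_{[0,t]}(w)|\le(CA/k)^k$. By \eqref{trivial},
\begin{equation}\label{inner}
\|\Phi(w)\|\le(CA)^ka_k,\qquad |w|=R_- .
\end{equation}

\emph{Step 3: the circle $|w|=R_+$.} Fix $N>\nu$. For $J\in\cD_j$, $j\le N$, put
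\[
u_J=w^{j\wedge\nu}h_J,\qquad v_J=w^{(j+1)\wedge\nu}h_J .
\]
By \eqref{length}, both curves have length at most $CA2^{-j\sigma}$. The curve $u_{J^-}u_{J^+}\overleftarrow{v_J}$ is a scalar multiple of $h_{J^-}h_{J^+}\overleftarrow{h_J}$. Its signature is trivial up to level $m$, because $S_{J^-}S_{J^+}=S_J$. Let $W_J^N$ be built from these curves as in Lemma \ref{tree}. That lemma applies once all the curves are divided by $CA$. Since $G_k$ is homogeneous of degree $k$, we obtain $\|G_k(W^N_{[0,t]})\|\le(CA)^k$ for every $N$.

We now let $N\to\infty$. For $j\ge\nu$ we have $u_J=v_J$. Therefore, for $J\in\cD_\nu$,
\[
S(W_J^N)=\delta_{w^\nu}\prod_{J'\in\cD_N,\ J'\subset J}S(h_{J'}),
\]
the product being taken in chronological order. Work in the tensor algebra truncated at level $k$, with the norm $\sum_{i\le k}|\Sigma^i|$. Let $K$ bound the norms of the signatures of $\by$ over all subintervals of $[0,t]$. By (R2) and \eqref{length}, each difference $S(h_{J'})-S_{J'}$ has norm at most $\epsilon_N$, where $\epsilon_N=O(2^{-N(m+1)/p})=O(8^{-N})$. Expand the product in these differences, and merge consecutive factors $S_{J'}$ by (R2). This shows that the product differs from $S_J$ by at most $K((1+K\epsilon_N)^{2^N}-1)$, which tends to $0$. Hence $S(W^N_{[0,t]})\to\Sigma_{[0,t]}(w)$ up to level $k$, and
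\begin{equation}\label{outer}
\|\Phi(w)\|\le(CA)^k,\qquad |w|=R_+ .
\end{equation}

By \eqref{inner}, \eqref{outer} and Hadamard's three circles theorem, applied to each coordinate, $\|\Phi(1)\|\le(CA)^ka_k^\theta$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $p\ge1$ and let $\by$ be a $p$-rough path.
\begin{enumerate}
\item For every $0<\theta<1/p$ there is a constant $C$, depending only on $p,\theta,d$, such that
\begin{equation}\label{est}
\|g_k(t)\|\le r\big(CL\|\by\|_{p,[0,t]}\big)^ka_k^\theta,\qquad k\ge1,\ t\ge0 .
\end{equation}
\item If \eqref{crit} holds, then $\sum_k\sup_{t\le T}\|g_k(t)\|<\infty$ for every $T>0$, and
\[
X_t=x_0+\sum_{k=1}^\infty g_k(t),\qquad 0\le t<\tau .
\]
If in addition $\Omega=\R^n$, then $\tau=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (R1), condition \eqref{dyadic} holds with $\beta=1/p$ and any $A>\|\by\|_{p,[0,t]}$. This proves \eqref{est}. If $a_k^{1/k}\to0$, the convergence of the series follows, and it remains to identify the sum.

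Consider first a path made of $N$ segments, with increments $\xi\in(\R^{d+1})^N$. Let $\mathcal U$ be the set of those $\xi$ for which the solution exists in $\Omega$ along the whole path. This set is open. It is connected, because shrinking the segments one at a time, from the last to the first, joins $\xi$ to $0$ inside $\mathcal U$. The end point of the solution is a real analytic function on $\mathcal U$. The series $x_0+\sum_kG_k$ is an entire function of $\xi$ by \eqref{trivial}, and it is the Taylor series of the end point at $\xi=0$. So the two functions agree on $\mathcal U$.

In general, let $t<\tau$. Multiply the $V_i$'s by a smooth function with compact support in $\Omega$, equal to $1$ near $X([0,t])$, and take piecewise linear approximations as in (R4). The corresponding solutions converge uniformly to $X$ on $[0,t]$. They are therefore eventually solutions for the original fields, and then they equal the sums of their Taylor expansions. Each term of these expansions converges to $g_k(t)$, and \eqref{est} with $p'$ in place of $p$ provides a summable bound. The identity follows by dominated convergence. Finally, it shows that $X$ is bounded on $[0,\tau)$ if $\tau<\infty$, which is impossible when $\Omega=\R^n$.
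\end{proof}

\begin{remark}
The series depends only on the germs of the $V_i$'s at $x_0$, so it cannot in general represent the solution once the region of analyticity has been left. In \cite{BZ,FZ}, the identity is obtained only until a weighted sum of the $\|g_k(t)\|$ reaches the radius of a ball contained in that region. We shall see in Theorem \ref{iff} that \eqref{crit} cannot be weakened.
\end{remark}

\subsubsection{Quantitative bounds}

For $\kappa>0$ and $x\ge0$ we have $x^j(j!)^{-\kappa}=2^{-j}\big((2x)^{j/\kappa}/j!\big)^\kappa$, and therefore
\begin{equation}\label{sum}
\sum_{j\ge0}\frac{x^j}{(j!)^\kappa}\le2\exp\big(\kappa(2x)^{1/\kappa}\big).
\end{equation}

\begin{theorem}\label{rate}
Assume \eqref{growth} with $0\le\gamma<1$, and let $0<\kappa<(1-\gamma)/p$. There is a constant $K$, depending only on $p,\kappa,\gamma,M,d,r,L$, such that for every $p$-rough path, with $x=K\|\by\|_{p,[0,t]}$,
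\begin{equation}\label{term}
\|g_k(t)\|\le\frac{x^k}{(k!)^\kappa},\qquad k\ge1,\ t\ge0 .
\end{equation}
Moreover, for $0\le t<\tau$ and $N\ge0$,
\[
\Big\|X_t-x_0-\sum_{k=1}^Ng_k(t)\Big\|\le\frac{2x^{N+1}}{((N+1)!)^\kappa}\exp\big(\kappa(2x)^{1/\kappa}\big).
\]
\end{theorem}

\begin{proof}
We have $a_k\le r^{-1}(M/L)^k(k!)^{\gamma-1}$, so \eqref{term} follows from \eqref{est} with $\theta=\kappa/(1-\gamma)$. To bound the tail of the series, use $(N+1+j)!\ge(N+1)!\,j!$ and \eqref{sum}.
\end{proof}

\subsection{Two examples}

In both examples $d\ge2$ and only the components $y^1,y^2$ are used. Let
\[
A_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad A_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
and let $U(h)$ be the end point of the solution of $dU=U(A_1dh^1+A_2dh^2)$ with $U_0=\mathrm{Id}$.

Fix $p\ge1$ and an even integer $m=2j+2>p$. The Lie polynomial $\Lambda=[\mathrm{ad}_{[e_1,e_2]}^j\,e_1,e_2]$ has degree $m$, and the substitution $e_i\mapsto A_i$ sends it to $2^j\mathrm{diag}(1,-1)$. By (R3) there is a piecewise linear loop in the plane of $e_1,e_2$ whose signature up to level $m$ is $1+\Lambda$. If we multiply this loop by a small $\epsilon>0$, its image under $U$ is $\mathrm{Id}+\epsilon^m2^j\mathrm{diag}(1,-1)+O(\epsilon^{m+1})$, which has an eigenvalue of modulus larger than $1$. Fix such an $\epsilon$, and parametrize the resulting loop as a smooth $1$-periodic function $\eta$ with $\eta(0)=0$.

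For $N\in\mathbb N$ put $\eta_N(t)=\eta(Nt)$, $0\le t\le1$. Complete periods have trivial signature up to level $\lfloor p\rfloor$. So the increment of the lift of $\eta_N$ over $[a,b]$ has norm at most $C\min(N(b-a),1)$, and
\begin{equation}\label{loop}
\|\eta_N\|_{p',[a,b]}\le C\,(N(b-a))^{1/p'},\qquad p\le p'<\lfloor p\rfloor+1 .
\end{equation}

\subsubsection{A Lie group example: optimality of the rate}

Let $0\le\gamma<1$ and $\rho=1/(1-\gamma)$. Define an entire function of a $2\times2$ matrix by
\[
f(U)=\sum_{l\ge0}e^{-l^{1/\gamma}}(\operatorname{tr}U^{\mathsf T}U)^l\quad\text{if }\gamma>0,\qquad f(U)=\operatorname{tr}U^{\mathsf T}U\quad\text{if }\gamma=0 .
\]
The pair $X=(U,f(U))$ solves the following equation of the form \eqref{de} in $\R^5$:
\begin{equation}\label{example}
dU=\sum_{i=1}^2UA_i\,dy^i,\qquad du=\sum_{i=1}^2Df(U)[UA_i]\,dy^i,\qquad x_0=(\mathrm{Id},f(\mathrm{Id})).
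\end{equation}

\begin{proposition}\label{sharp}
Equation \eqref{example} satisfies \eqref{growth} for some $M$. If \eqref{term} holds for this equation, with some $K,\kappa>0$ and for all smooth driving paths, then $\kappa\le(1-\gamma)/p$.
\end{proposition}

\begin{proof}
For $\gamma>0$, the quantity $\log\sum_l\exp(ls-l^{1/\gamma})$ lies between two positive multiples of $s^\rho$ when $s$ is large. Consequently, for every $\gamma\in[0,1)$, the solution driven by a complex curve of length at most $R\ge1$ is bounded by $\exp(CR^\rho)$. Cauchy's inequality with $R=k^{1/\rho}$ gives $\|G_k(h)\|\le C^kk^{-k(1-\gamma)}$ for $\ell(h)\le1$. By Lemma \ref{basic}(d), \eqref{growth} holds.

On the other hand, the real matrices $U(\eta_N)=U(\eta_1)^N$ grow exponentially. So there is $c>0$ such that, for large $N$,
\begin{equation}\label{lower}
\log f(U(\eta_N))\ge cN^\rho .
\end{equation}
If \eqref{term} holds, then by \eqref{sum} and \eqref{loop} the left-hand side is $O(N^{1/(p\kappa)})$. Hence $\rho\le1/(p\kappa)$.
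\end{proof}

Cutting off the vector fields outside a ball centered at $x_0$ does not change the $g_k$'s. The example therefore also exists among the globally Lipschitz fields of \cite{BZ}.

\subsubsection{The main estimate fails at the endpoint}

\begin{proposition}\label{endpoint}
Let $p>1$ and $d\ge2$. There is no constant $C=C(p,d)$ for which \eqref{est} holds with $\theta=1/p$ for all equations.
\end{proposition}

\begin{proof}
Let $\Lambda_0=S^m(\eta_1)$, and let $c$ be the linear form on tensors of degree $m$ whose coefficients are those of $\Lambda_0/|\Lambda_0|$. Then $c_0=c(\Lambda_0)>0$. Also $c(v^{\otimes m})=0$ for all $v$, since a Lie polynomial of degree at least two vanishes on commuting variables. For $N\ge1$ put $c_N(h)=c^{\otimes N}(S^{mN}(h))$.

Let $Q\ge2$, and let $2\le N_1<\dots<N_{Q+1}$ be powers of two, each sufficiently large in terms of $Q$ and of the preceding ones. Below, $C$ does not depend on $Q$ or on the $N_j$'s. Set
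\[
\Pi=\prod_{j=1}^Qc_{N_j}^{\,N_Q/N_j},\qquad k=mQN_Q,\qquad \bar N=(N_1\cdots N_Q)^{1/Q}.
\]
Thus $\Pi$ is homogeneous of degree $k$, and $|\Pi|^{1/k}$ is the geometric mean of the numbers $|c_{N_j}|^{1/(mN_j)}$.

\emph{Step 1: the equation.} The iterated integrals $x_I$, $1\le|I|\le mN_Q$, solve $dx_{Ii}=x_I\,dy^i$, with $x_\emptyset=1$. As a polynomial in the $x_I$'s, $\Pi$ has degree at most $k$, and the sum of the moduli of its coefficients is at most $1$. Adding the coordinate $\Pi/k$, we obtain an equation started at $0$ whose vector fields are polynomials bounded by $1$ on the unit polydisc. For this equation $r=L=1$ and $G_k=(0,\dots,0,\Pi/k)$.

\emph{Step 2: an upper bound for $a_k$.} Let $h$ be a curve on $[0,1]$ with $h(0)=0$ and $|h'|\le1$. Let $\phi_j$ be obtained by averaging $h'$ over each of $N_j/2$ equal cells, and put $\psi_j=\phi_{j+1}-\phi_j$. The $\psi_j$'s are orthogonal in $L^2$, so $\sum_j\|\psi_j\|_{L^1}^2\le C$.

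Let $h_j$ be the primitive of $\phi_{j+1}$ vanishing at $0$. It is uniformly within $4/N_{j+1}$ of $h$, and $c_{N_j}$ is uniformly continuous on the compact set of curves under consideration. We can therefore choose $N_{j+1}$, independently of $h$, so that
\[
(mN_j)!\,|c_{N_j}(h)-c_{N_j}(h_j)|\le Q^{-N_j/2}.
\]
If $t_1<\dots<t_{mN_j}$ are the order statistics of independent uniform variables on $[0,1]$, then
\[
(mN_j)!\,c_{N_j}(h_j)=\E\prod_{i=1}^{N_j}c\big(\phi_{j+1}(t_{(i-1)m+1})\otimes\dots\otimes\phi_{j+1}(t_{im})\big).
\]
Each factor has modulus at most $1$. For at least $N_j/2$ of the factors, the $m$ times lie in a single cell, on which $\phi_j$ is constant. Since $c(v^{\otimes m})=0$, such a factor is bounded by the sum of the $m$ corresponding values $|\psi_j(t_l)|$. The product is thus bounded by the elementary symmetric polynomial of degree $N_j/2$ in all the $|\psi_j(t_l)|$, whose expectation is at most $2^{mN_j}\|\psi_j\|_{L^1}^{N_j/2}$. Hence
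\[
|c_{N_j}(h)|^{1/(mN_j)}\le CN_j^{-1}\big(\|\psi_j\|_{L^1}+Q^{-1}\big)^{1/(2m)} .
\]
The arithmetic mean of the numbers $\|\psi_j\|_{L^1}+Q^{-1}$, $j\le Q$, is at most $CQ^{-1/2}$, and so is their geometric mean. By Lemma \ref{basic}(d),
\begin{equation}\label{ak}
a_k^{1/k}\le C\bar N^{-1}Q^{-1/(4m)} .
\end{equation}

\emph{Step 3: a path on which $\Pi$ is large.} The term of lowest degree in $(S(\eta_1)-1)^N$ is $\Lambda_0^{\otimes N}$. Hence $\sum_{l=0}^N(-1)^{N-l}\binom Nlc_N(\eta_l)=c_0^N$, and there is $l\le N$ with $|c_N(\eta_l)|\ge(c_0/2)^N$. Put $y_N=N^{-1/p}\eta_l$. By \eqref{loop}, $\|y_N\|_{p,[a,b]}\le C(b-a)^{1/p}$, and $y_N\to0$ as a $p'$-rough path when $p<p'<\lfloor p\rfloor+1$.

For $z\in[-1,1]^Q$, let $Y_j=\sum_{i\le j}z_iy_{N_i}$. Let $\lambda_j$ be the supremum over $z$ of the $1/p$-H\"older constant of the lift of $Y_j$, with $\lambda_0=0$. The path $Y_{j-1}$ is Lipschitz and $p>1$. So by (R5) with $q=1$, there is $\delta>0$, independent of $z$ and $N_j$, such that $\|Y_j\|_{p,[a,b]}\le C(b-a)^{1/p}$ whenever $b-a\le\delta$. By the continuity in (R5), the increments of the lift of $Y_j$ converge to those of $Y_{j-1}$ as $N_j\to\infty$, uniformly in $a$, $b$ and $z$. This handles the intervals with $b-a>\delta$, and for large $N_j$ we get $\lambda_j\le\max(C,\lambda_{j-1}+2^{-j})$. Hence $\|Y_Q\|_{p,[0,1]}\le C+1$ for all $z$.

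As a polynomial in $z_j$, $c_{N_j}(Y_Q)$ has degree $mN_j$ and leading coefficient $c_{N_j}(y_{N_j})$, of modulus at least $(c_0/2)^{N_j}N_j^{-mN_j/p}$. Since $\frac12\int_{-1}^1\log|s-\zeta|\,ds\ge-1$ for every $\zeta\in\C$, the average over $z$ of $\frac1k\log|\Pi(Y_Q)|$ is at least $-\frac1p\log\bar N-C$. For some $z$ we therefore have
\[
\|G_k(Y_Q)\|^{1/k}\ge C^{-1}\bar N^{-1/p}.
\]
In view of \eqref{ak}, a constant in \eqref{est} with $\theta=1/p$ must be at least $C^{-1}Q^{1/(4mp)}$. Since $Q$ is arbitrary, there is none.
\end{proof}

\begin{remark}
The dimension $n$ grows with $Q$ in this proof. For one fixed equation with $0<\gamma<1$ and $p>1$, we do not know whether \eqref{term} holds at the borderline value $\kappa=(1-\gamma)/p$.
\end{remark}

\section{Taylor expansion for stochastic differential equations driven by fractional Brownian motions}

From now on, $B=(B^1,\dots,B^d)$ has independent centered Gaussian components with covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$, where $1/4<H<1$. For $p>1/H$, the piecewise linear interpolations of $(t,B_t)$ converge in probability to a $p$-rough path $\bB$, see \cite{CQ} and \cite[Chapter 15]{FV}. We consider \eqref{de} with $\by=\bB$, so that $V_0$ is the drift. This is a Young equation if $H>1/2$ and a Stratonovich equation if $H=1/2$. Put
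\[
\beta_H=\min\Big(1,H+\frac12\Big),\qquad \gamma_H=1-\frac1{2\beta_H}=\min\Big(\frac12,\frac{2H}{2H+1}\Big).
\]
We work on the canonical space and denote by $\cH$ the Cameron--Martin space of $B$ on a bounded interval $[0,T]$. We need three facts.

\begin{itemize}
\item[(G1)] If $0<\beta<\beta_H$, then $\|h\|_{1/\beta,[0,T]}\le C\|h\|_\cH$, where the left-hand side is the ordinary $1/\beta$-variation \cite{FV2}. If moreover $\beta\ge1/p$ and $\beta+1/p>1$, then for $\omega$ in a set of full measure, $\bB(\omega+h)=T_h\bB(\omega)$ for all $h\in\cH$ \cite[Chapter 15]{FV}.
\item[(G2)] If $\mathbb P(F)\ge1/2$ and $u\ge0$, the set $\{\omega+h:\omega\in F,\ \|h\|_\cH\le u\}$ has inner measure at least $1-e^{-u^2/2}$ \cite{Bor}.
\item[(G3)] If $h$ is a compactly supported $C^2$ function on $\R$ with $h(0)=0$, the spectral representation of $B$ shows that its restriction satisfies $\|h\|_\cH^2\le C\int|\xi|^{2H+1}|\hat h(\xi)|^2d\xi$. In particular, $C^2$-bounded sets of functions vanishing at $0$ are bounded in $\cH$. Using a fixed cutoff and H\"older's inequality, we also get $\|\eta_N\|_\cH\le CN^{H+1/2}$.
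\end{itemize}

\subsection{Almost sure convergence: a necessary and sufficient condition}

We shall use two classical inequalities for a polynomial $\varphi$ of degree at most $k$. The first is Bernstein's:
\begin{equation}\label{bern}
\|\varphi(\mathrm i)\|\le(1+\sqrt2)^k\sup_{[-1,1]}\|\varphi\| .
\end{equation}
The second concerns the coefficient $\varphi_k$ of degree $k$. If $F\subset\R$ is compact and has measure at least $R$, then
\begin{equation}\label{lead}
\|\varphi_k\|\le(2e/R)^k\sup_F\|\varphi\| .
\end{equation}
Indeed, $F$ contains points $s_0,\dots,s_k$ with $|s_i-s_j|\ge|i-j|R/k$, and Lagrange's formula gives the factor $(k/R)^k\sum_i\frac1{i!(k-i)!}\le(2e/R)^k$.

\begin{theorem}\label{iff}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{crit} holds.
\item[(ii)] Almost surely, $\sum_k\sup_{t\le T}\|g_k(t)\|<\infty$ for every $T>0$.
\item[(iii)] For every $t>0$, $g_k(t)\to0$ in probability.
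\end{enumerate}
When they hold, almost surely $X_t=x_0+\sum_kg_k(t)$ for all $t<\tau$. Under \eqref{growth} with $\gamma<1$, the remainder of order $N$ is almost surely $O((N!)^{-\kappa})$ for every $\kappa<H(1-\gamma)$, uniformly on bounded subsets of $[0,\tau)$.
\end{theorem}

\begin{proof}
Theorems \ref{main} and \ref{rate}, with $p$ close to $1/H$, give (i)$\Rightarrow$(ii) and the last two assertions. The implication (ii)$\Rightarrow$(iii) is clear. Assume (iii). In what follows, paths are defined on $[0,1]$ and $\iota(t)=t$.

\emph{Step 1: Cameron--Martin paths.} By self-similarity, $g_k(t)$ has the law of $t^{Hk}G_k(t^{1-H}\iota,B)$, where $G_k$ is evaluated on the signature of the rough path lift. Hence $G_k(s\iota,B)\to0$ in probability for each $s\ge1$. Let $(h_k)$ be a bounded sequence in $\cH$ and
\[
\varphi^{(k)}(s)=G_k(s\iota,B+sh_k).
\]
This is a random polynomial of degree at most $k$, whose coefficient of degree $k$ is $G_k(\iota,h_k)$. Indeed, this is true for piecewise linear interpolations, and it passes to the limit. The Cameron--Martin theorem and the Cauchy--Schwarz inequality give
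\[
\mathbb P(B+h\in F)\le e^{\|h\|_\cH^2/2}\,\mathbb P(B\in F)^{1/2}.
\]
So $\varphi^{(k)}(s)\to0$ in probability for each $s\ge1$. Fix $R>0$. By Fubini's theorem and dominated convergence, for all large $k$ there is a sample for which $\{s\in[1,1+2R]:\|\varphi^{(k)}(s)\|\le1\}$ has measure at least $R$. By \eqref{lead}, $\|G_k(\iota,h_k)\|\le(2e/R)^k$. Since $R$ and $(h_k)$ are arbitrary, $\|G_k(\iota,h)\|^{1/k}\to0$ uniformly on bounded subsets of $\cH$.

\emph{Step 2: curves of class $C^2$.} Let $b_k$ be the supremum of $\|G_k(h)\|$ over the $C^2$ curves with $|h'|\le1$ and $|h''|\le1$. We claim that $b_k^{1/k}\to0$. Suppose first that $h$ is real, with $h(0)=0$, and let $|s|\le1/2$. The zeroth coordinate of $\iota e_0+sh$ has derivative in $[1/2,3/2]$. After reparametrization, this curve is therefore $\lambda(\iota,\tilde h)$, with $\lambda\in[1/2,3/2]$ and $\tilde h$ in a fixed bounded subset of $C^2$. By (G3) and Step 1, $\|G_k(\iota e_0+sh)\|^{1/k}\to0$ uniformly in $s$ and $h$. The coefficient of $s^k$ is $G_k(h)$, so \eqref{lead} proves the claim for real curves. For a complex curve, apply \eqref{bern} to $s\mapsto G_k(\operatorname{Re}h+s\operatorname{Im}h)$.

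\emph{Step 3: all curves.} Let $|h'|\le1$ and $h(0)=0$, and extend $h$ by constants outside $[0,1]$. Let $\chi$ be a smooth compactly supported probability density and $\chi_j=2^j\chi(2^j\cdot)$. Put $h_0=h*\chi_0$ and $h_j=h*(\chi_j-\chi_{j-1})$ for $j\ge1$. Then
\[
|h_j|\le C2^{-j},\qquad|h_j'|\le C,\qquad|h_j''|\le C2^j,
\]
so the $2/3$-H\"older constant of $h_j$ is at most $C2^{-j/3}$. Consider the polynomial $\Psi(w)=G_k(\sum_{j\le N}w^jh_j)$. For $|w|=1/4$ the argument is bounded in $C^2$, so $\|\Psi(w)\|\le C^kb_k$. For $|w|=2^{1/4}$ its $2/3$-H\"older constant is bounded. Then \eqref{est} with $p=3/2$, the bound $a_k\le e^k$ and \eqref{bern} give $\|\Psi(w)\|\le C^k$. The constants do not depend on $N$ or $h$, and the three circles theorem yields
\[
\|G_k(h*\chi_N)\|=\|\Psi(1)\|\le C^kb_k^{1/9}.
\]
Letting $N\to\infty$ and using Lemma \ref{basic}(d), we get $\max_{|I|=k}\|P_I\|\le(Ck)^kb_k^{1/9}$. This proves (i).
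\end{proof}

In particular, for any fixed $p>1$, condition \eqref{crit} is necessary for the expansion to converge at all times along all $p$-rough paths. To see this, choose $H>\max(1/p,1/4)$.

\subsection{Quantitative probabilistic bounds, $L^q$ error estimate}

\begin{theorem}\label{moments}
Let $T>0$ and $1\le q<\infty$.
\begin{enumerate}
\item For $0<\theta<\beta_H$ there is $C=C(H,\theta,q,T,d)$ such that
\[
\E\Big(\sup_{t\le T}\|g_k(t)\|^q\Big)^{1/q}\le r(CL)^k\sqrt{k!}\;a_k^\theta,\qquad k\ge1 .
\]
\item Assume \eqref{growth} with $\gamma<\gamma_H$, and let $0<\kappa<\beta_H(1-\gamma)-\frac12$. Then
\[
\E\Big(\sup_{t\le T,\ t<\tau}\Big\|X_t-x_0-\sum_{k=1}^Ng_k(t)\Big\|^q\Big)^{1/q}=O\big((N!)^{-\kappa}\big).
\]
\item Let $d\ge2$ and $0\le\gamma<1$, and consider equation \eqref{example}. If, for some $t>0$, $C>0$ and $\kappa\ge0$, we have $\E(\|g_k(t)\|^2)^{1/2}\le C^k(k!)^{-\kappa}$ for all $k$, then $\kappa\le\beta_H(1-\gamma)-\frac12$. In particular, when $\gamma>\gamma_H$, the expansion of this equation diverges in $L^2$ at every $t>0$, although it converges almost surely.
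\end{enumerate}
\end{theorem}

\begin{proof}
Since $1/4<H<1$, we can choose $\beta$ with $\max(\theta,H,1-H)<\beta<\beta_H$. We then choose $p>1/H$ so close to $1/H$ that
\[
0\le\beta-\frac1p\le\frac12,\qquad\beta+\frac1p>1 .
\]
Let $F$ be a set of probability at least $1/2$, contained in the set of (G1), on which $\|\bB\|_{p,[0,T]}$ is bounded by a constant $A_0>0$. Let $\omega\in F$, $u\ge1$, $\|h\|_\cH\le u$ and $t\le T$. The control
\[
J\mapsto\big(\|\bB(\omega)\|_{p,J}/A_0\big)^p+\big(\|h\|_{1/\beta,J}/u\big)^{1/\beta}
\]
is bounded by a constant, by (G1). Halving it repeatedly, we obtain a dyadic system on $[0,t]$. By (G1) and (R5), for $J\in\cD_j$ with $2^j\le k$,
\[
\|\bB(\omega+h)\|_{p,J}\le C\big(2^{-j/p}+u2^{-j\beta}\big)\le C(\sqrt k+u)2^{-j\beta}.
\]
Proposition \ref{key} and (G2) now give
\[
\mathbb P\Big(\sup_{t\le T}\|g_k(t)\|>r\big(CL(\sqrt k+u)\big)^ka_k^\theta\Big)\le e^{-u^2/2},\qquad u\ge1 .
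\]
A nonnegative random variable with such a Gaussian tail has $L^{qk}$ norm at most $C\sqrt{qk}$. Since $k^{k}\le e^kk!$, the first assertion follows. For the second, take $\theta<\beta_H$ with $\theta(1-\gamma)-\frac12>\kappa$, use Theorem \ref{main}, and sum over $k>N$.

We turn to the third assertion. Equation \eqref{example} has no drift, so by self-similarity we may take $t=1$. Let $\|h\|_\cH=1$, and let $\xi$ be the standard Gaussian variable associated with $h$. By the Cameron--Martin theorem, $\E\,G_k(B+sh)=\E\big(G_k(B)e^{s\xi-s^2/2}\big)$. Comparing the coefficients of $s^k$ gives
\[
G_k(h)=\frac1{k!}\E\big(G_k(B)\,\mathrm{He}_k(\xi)\big),
\]
where the Hermite polynomial $\mathrm{He}_k$ satisfies $\E\,\mathrm{He}_k(\xi)^2=k!$. By homogeneity, $\|G_k(h)\|\le(C\|h\|_\cH)^k(k!)^{-\kappa-1/2}$ for every $h\in\cH$. For smooth $h$ with $h(0)=0$, \eqref{sum} then yields
\[
\log f(U(h))\le C+C\|h\|_\cH^{1/(\kappa+1/2)} .
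\]
Taking $h=\eta_N$ and using \eqref{lower} and (G3), we find $\kappa+\frac12\le(H+\frac12)(1-\gamma)$. Taking $h(t)=Nt(e_1+e_2)$, for which $U(h)$ has the eigenvalue $e^N$ and $\|h\|_\cH\le CN$, we find $\kappa+\frac12\le1-\gamma$. Together these give $\kappa\le\beta_H(1-\gamma)-\frac12$. If $\gamma>\gamma_H$, the value $\kappa=0$ is excluded, so the sequence $g_k(t)$ is unbounded in $L^2$.
\end{proof}

\begin{remark}
For $H>1/2$, the range $\gamma<1/2$ in the second assertion is the one already found in \cite{BZ}. The third assertion shows that the threshold $1/2$ is optimal for convergence in $L^2$, whereas Theorem \ref{iff} shows that it plays no role in almost sure convergence.
\end{remark}

\end{document}
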